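\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\cR}{\mathcal{R}}

\newenvironment{prf}[1][Proof]{\par\noindent{\it #1}\ \ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{An Elementary Proof of the Quasitriviality of Deformations of
One Component Bihamiltonian Structures of Hydrodynamic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Zhang that every deformation of a
one component bihamiltonian structure of hydrodynamic type is quasitrivial. The proof
uses no cohomology. Each step of the reducing transformation is obtained from a long
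division of differential operators and a closed formula.
\end{abstract}

\section{Introduction}
Following Dubrovin and Zhang \cite{DZ}, one calls a deformation of a bihamiltonian
structure of hydrodynamic type quasitrivial if it can be removed by a quasi-Miura
transformation, that is, by a formal change of the dependent variable which need not be
polynomial in the derivatives. For one dependent variable $u$, ranging over an open
interval $U$, the undeformed brackets are $\{u(x),u(y)\}^{[0]}_a=P_a\,\dl(x-y)$, where
\begin{equation}\label{P}
P_1=\vp\,\p+\frac12\,\vp_x,\qquad P_2=u\vp\,\p+\frac12\,(u\vp)_x .
\end{equation}
Here $\p$, or a subscript $x$, denotes the total $x$-derivative, and $\vp=\vp(u)$ is any
smooth function without zeros on $U$. (This is the usual nondegeneracy condition. It is
also used in \cite{LZ1}, where one divides by $\vp$. We do allow $0\in U$.) A deformation
of (\ref{P}) is a pair of compatible Poisson brackets $\{u(x),u(y)\}_a=K_a\,\dl(x-y)$ with
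\begin{equation}\label{K}
K_a=P_a+\sum_{m\ge1}\ve^m\sum_{l=0}^{m+1}A_{m,l;a}\,\p^l,\qquad a=1,2.
\end{equation}
Each $A_{m,l;a}$ is a polynomial over $C^\infty(U)$ in the variables $u_s=\p^su$, $s\ge1$,
homogeneous of degree $m+1-l$ for the grading $\deg u_s=s$. The basic example comes from
the KdV hierarchy:
\begin{equation}\label{kdv}
K_1=\p,\qquad K_2=u\,\p+\frac12\,u_x+\frac{\ve^2}{8}\,\p^3 .
\end{equation}

Lorenzoni \cite{Lo} verified quasitriviality in low orders of $\ve$ for constant $\vp$.
Liu and Zhang \cite{LZ1} proved it for all deformations (\ref{K}). Their proof starts from
the vanishing of the Poisson cohomology of $P_1$ and $P_2$ \cite{DMS,Ge}, and then lowers
the jet order of a pair of vector fields by an induction based on binomial identities.
Dubrovin, Liu and Zhang \cite{DLZ} extended this method to semisimple structures with any
number of components, and showed that in one component only powers of $u_x$ are needed as
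denominators. Barakat \cite{Ba} gave another cohomological proof for constant $\vp$. The
related polynomial bihamiltonian cohomology of (\ref{P}) was computed with a spectral
sequence by Carlet, Posthuma and Shadrin \cite{CPS}.

Our aim is to prove the theorem of \cite{LZ1}, in the rational form of \cite{DLZ}, without
using any of these results.

\medskip
\noindent{\bf Main Theorem.}\ {\em For every deformation (\ref{K}) there is a quasi-Miura
transformation
\begin{equation}\label{qM}
u\mapsto u+\sum_{k\ge1}\ve^k\,G_k(u;u_1,\dots,u_{m_k})
\end{equation}
which takes $(P_1,P_2)$ to $(K_1,K_2)$. One can take $G_1=0$, and each $G_k$ homogeneous
of degree $k$ in the ring $\cR=C^\infty(U)[u_1,u_1^{-1},u_2,u_3,\dots]$.}
\medskip

The idea is as follows. Let $\ve^kQ_1,\ve^kQ_2$ be the lowest terms of the deformation.
Once $u_x$ is inverted, skew-symmetry alone gives a unique differential operator $A$ with
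$Q_a=AP_a+P_aA^*$ for both $a=1$ and $a=2$. The Jacobi identity, applied only to the
Casimirs of $P_2-\lm P_1$, then shows that for $k\ge2$ these terms are removed by
$$
u\mapsto u-\frac{\ve^k}{k-1}\,A(x\,u_x).
$$

Several ingredients are borrowed. The elimination order by order in $\ve$ is the scheme of
\cite{LZ1}. Working with the Casimirs of a pencil as functions of $\lm$ is a classical
method, see \cite{GZ,DZ}. The combination $Q_2-uQ_1$, from which we compute $A$, also
defines the central invariant \cite{DLZ}. The operator $\nabla$ below is the linearization
in the hodograph variables $x=x(u)$, which Liu and Zhang used in \cite{LZ2} to reduce
scalar evolution equations. Identity (\ref{Lb}), and the recovery of a potential from a
scaling symmetry, are standard in the formal calculus of variations \cite{Do,Ol}. To our
knowledge, the construction of $A$ and the above formula are new.

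Section 2 contains the proof. Section 3 treats the example (\ref{kdv}) and derives the
known bound on $m_k$ from the same construction.

\section{Proof of the Main Theorem}
We begin with notation. An operator is a finite sum $M=\sum_j a_j\p^j$, with coefficients
in $\cR$ unless stated otherwise. Its adjoint is $M^*=\sum_j(-\p)^j\circ a_j$, its value on
a function $f$ is $M(f)$, and it is skew if $M^*=-M$. We put $\deg\p=1$, while the
{\em order} of $M$ is the highest power of $\p$ that occurs in it. The linearization of a
function $f$, and the vector field with component $g$, are
$$
D_f=\sum_{s\ge0}\frac{\p f}{\p u_s}\,\p^s,\qquad \hat g(f)=D_f(g).
$$
Letting $\hat g$ act on the coefficients of a skew operator $K$, we have the Lie derivative
\begin{equation}\label{Lie}
L_gK=\hat g(K)-D_gK-KD_g^* .
\end{equation}
We call $K$ Poisson if $K\dl(x-y)$ is a Poisson bracket. The proof uses only the following
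textbook facts \cite{Do,Ol}.
\begin{itemize}
\item[(F1)] The variational derivative $\frac{\dl f}{\dl u}=D_f^*(1)$ vanishes on total
derivatives, and $\frac{\dl}{\dl u}(fg)=D_f^*(g)+D_g^*(f)$. Here $f$ and $g$ may depend
explicitly on $x$.
\item[(F2)] Hamiltonian vector fields preserve the bracket: if $K$ is Poisson and
$X=K(\frac{\dl f}{\dl u})$, then $L_XK=0$. This is a form of the Jacobi identity.
\item[(F3)] A change of variable $u\mapsto v=u+O(\ve)$ takes a Poisson operator $K$ to the
Poisson operator $D_vKD_v^*$, with coefficients rewritten in terms of $v$.
\end{itemize}

\begin{prp}\label{main}
Let $K_a=P_a+\ve^kQ_a+O(\ve^{k+1})$, $a=1,2$, be compatible Poisson operators whose terms
have coefficients in $\cR$, and let $Q_1,Q_2$ be homogeneous of degree $k+1$.
\begin{itemize}
\item[\rm(i)] If $k=1$ and the coefficients of $Q_1,Q_2$ are polynomial in
$u_1,u_2,\dots$, then $Q_1=Q_2=0$.
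\item[\rm(ii)] If $k\ge2$, there is $g\in\cR$, homogeneous of degree $k$, such that
$Q_a+L_gP_a=0$ for $a=1,2$.
\end{itemize}
\end{prp}
We first explain why the proposition suffices.
\medskip

\begin{prf}[Proof of the Main Theorem]
Put $\deg\ve=-1$, so that the operators (\ref{K}) are homogeneous of degree $1$. By (i)
they have no terms linear in $\ve$. Suppose they have been brought to the form
$P_a+\ve^kQ_a+O(\ve^{k+1})$ with $k\ge2$, still of degree $1$ and with coefficients in
$\cR$. Take $g$ from (ii) and put $v=u-\ve^kg$. By Taylor's formula, this substitution and
its inverse preserve the ring $\cR[[\ve]]$ and the degree. By (F3), after renaming $v$ as
$u$, the new operators are
$$
P_a+\ve^k\bigl(Q_a+\hat g(P_a)-D_gP_a-P_aD_g^*\bigr)+O(\ve^{k+1})=P_a+O(\ve^{k+1}).
$$
Carry out this step for $k=2,3,\dots$. The $k$-th substitution is the identity modulo
$\ve^k$, so the composite is a well defined formal series, and it takes $K_a$ to $P_a$.
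Its inverse is the required transformation (\ref{qM}).
\end{prf}

The proof of Proposition \ref{main} needs three short lemmas. In the first one we use the
operator
\begin{equation}\label{nabla}
\nabla g=D_g-\p\circ\frac{g}{u_x},\qquad\mbox{with adjoint}\qquad
(\nabla g)^*=D_g^*+\frac{g}{u_x}\,\p .
\end{equation}

\begin{lem}\label{lie}
Let $P=p\,\p+\frac12p_x$ with $p=p(u)$. For all $g,\al\in\cR$,
\begin{align}
L_gP&=-(\nabla g)P-P(\nabla g)^*,\label{La}\\
L_{P(\al)}P&=P\circ(D_\al^*-D_\al)\circ P.\label{Lb}
\end{align}
\end{lem}
\begin{prf}
Put $r=g/u_x$, so that $\hat g(p)=rp_x$. Then
\begin{equation}\label{gP}
\hat g(P)=\p\circ rP-P\circ r\p,
\end{equation}
because both sides equal $rp_x\p+\frac12(rp_x)_x$. Inserting this in (\ref{Lie}) gives
(\ref{La}). Next let $X=P(\al)$. For every $g$, the Leibniz rule and (\ref{gP}) give
$$
D_X(g)=\hat g\bigl(P(\al)\bigr)=\p(rX)-P(r\al_x)+P\bigl(D_\al(g)\bigr).
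$$
This says that $\nabla X=P\circ(D_\al-\al_x/u_x)$. Now (\ref{Lb}) follows from (\ref{La})
and $P^*=-P$.
\end{prf}

\begin{lem}\label{div}
For any skew operators $Q_1,Q_2$ of degree $k+1$ there is a unique operator $A$ such that
\begin{equation}\label{QA}
Q_a=AP_a+P_aA^*,\qquad a=1,2.
\end{equation}
It has degree $k$, and the same order as $Q_2-uQ_1$.
\end{lem}
\begin{prf}
Since $P_2=uP_1+\frac12\vp u_x$, the equations (\ref{QA}) imply
\begin{equation}\label{T}
Q_2-uQ_1=[A,u]\,P_1+\frac12\bigl(A\circ\vp u_x+\vp u_xA^*\bigr).
\end{equation}
If $A$ has leading term $f\p^n$, then the right hand side has leading term
$$
\Bigl(n+\frac{1+(-1)^n}{2}\Bigr)\vp u_x\,f\,\p^n .
$$
For every $n\ge0$ the factor in front of $f$ is invertible in $\cR$ and has degree $1$. So
(\ref{T}) determines the coefficients of $A$ one by one from the top, as in long division.
It has exactly one solution $A$, of the stated degree and order.

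For this $A$ the operators $R_a=Q_a-AP_a-P_aA^*$ are skew and satisfy $R_2=uR_1$. Taking
adjoints gives $R_2=R_1\circ u$, so $[R_1,u]=0$. As
$[f\p^n,u]=nfu_x\p^{n-1}+\cdots$, the operator $R_1$ is multiplication by a function. Being
skew, it is zero, and so is $R_2$.
\end{prf}

For $\lm\in\mathbb{R}$ define, on the set where $u\ne\lm$,
$$
\psi_\lm=|(u-\lm)\,\vp(u)|^{-1/2}.
$$

\begin{lem}\label{sep}
Let $M$ be an operator with coefficients in $\cR[x]$. If $M(\psi_\lm)=0$ for all $\lm$,
then $M=0$.
\end{lem}
\begin{prf}
Write $M=f\p^n+\mbox{lower order terms}$, and fix the values of $x,u,u_1,\dots$, with
$u_1\ne0$. Then $M(\psi_\lm)/\psi_\lm$ is a polynomial in $z=(u-\lm)^{-1}$, in which the
coefficient of $z^n$ is $fu_1^n\prod_{j=1}^{n}(\frac12-j)$. This polynomial vanishes for
all $z\ne0$, so $f=0$.
\end{prf}

\begin{prf}[Proof of Proposition \ref{main}]
Fix $\lm$, work over $U\setminus\{\lm\}$, and abbreviate
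$$
p=(u-\lm)\vp,\quad P=P_2-\lm P_1=p\,\p+\frac12p_x,\quad Q=Q_2-\lm Q_1,\quad\psi=\psi_\lm .
$$
We have $P(\psi)=0$, and $\psi$ is the variational derivative of its primitive in $u$.
Apply (F2) to the Poisson operator $K_2-\lm K_1$ and its Hamiltonian vector field
$(K_2-\lm K_1)(\psi)=\ve^kQ(\psi)+O(\ve^{k+1})$. The coefficient of $\ve^k$ gives
\begin{equation}\label{key}
L_{Q(\psi)}P=0 .
\end{equation}

(i) A nonzero skew operator has odd order. So a polynomial skew operator $Q_a$ of degree
$2$ has order at most $1$, and must be $c_au_x\p+\frac12(c_au_x)_x$ with $c_a=c_a(u)$. Put
$c=c_2-\lm c_1$. Then $Q(\psi)$ is $\frac12c\,\psi\,u_{xx}$ plus a function of $u,u_x$, and
by (\ref{Lie}) the coefficient of $\p^3$ in (\ref{key}) is $-p\,c\,\psi$. Hence
$c_2(u)=\lm c_1(u)$ for all $\lm\ne u$, and $c_1=c_2=0$.

(ii) Let $A$ be given by Lemma \ref{div}, and put
$$
h=A(xu_x)\in\cR[x],\qquad \al=A^*(\psi).
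$$
Note that $A$ and $h$ do not depend on $\lm$. From $Q=AP+PA^*$ and $P(\psi)=0$ we get
$Q(\psi)=P(\al)$. By (\ref{key}) and (\ref{Lb}), $P\circ(D_\al^*-D_\al)\circ P=0$. The
leading coefficient of $P$ is invertible, and therefore
\begin{equation}\label{helm}
D_\al^*=D_\al .
\end{equation}

Since $\p^s(xu_x)=xu_{s+1}+su_s$ and $\al$ is homogeneous of degree $k$, we have
$D_\al(xu_x)=x\al_x+k\al$. Thus (F1), (\ref{helm}) and (\ref{nabla}) give
\begin{align*}
\frac{\dl}{\dl u}(xu_x\,\al)&=D_\al(xu_x)-\p(x\al)=(k-1)\,A^*(\psi),\\
\frac{\dl}{\dl u}(h\,\psi)&=D_h^*(\psi)+h\,\frac{d\psi}{du}=(\nabla h)^*(\psi).
\end{align*}
The left hand sides are equal, because $xu_x\,A^*(\psi)$ and $A(xu_x)\,\psi$ differ by a
total derivative. This holds for every $\lm$, so Lemma \ref{sep} yields
$(k-1)A^*=(\nabla h)^*$, that is,
\begin{equation}\label{Ah}
(k-1)\,A=\nabla h .
\end{equation}

It remains to see that $h$ does not depend explicitly on $x$. By the Leibniz rule,
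$h=xb+h_0$, where $b=A(u_x)$ and $h_0\in\cR$ has degree $k$. Applying (\ref{Ah}) to $u_x$
we find
$$
(k-1)\,b=D_h(u_x)-\p(h)=-b ,
$$
so $b=0$. Hence
\begin{equation}\label{g}
g=\frac{1}{k-1}\,A(xu_x)
\end{equation}
lies in $\cR$, has degree $k$, and satisfies $\nabla g=A$. By (\ref{La}) and (\ref{QA}),
$L_gP_a=-Q_a$ for $a=1,2$.
\end{prf}

\section{Conclusion}
The proof computes the reducing transformation without any integration: at each order one
solves (\ref{T}) by division and applies (\ref{g}). For the KdV structure (\ref{kdv}) the
first step has $k=2$, $Q_1=0$ and $Q_2=\frac18\p^3$, and one finds
$$
A=\frac1{24}\Bigl(\p^2\circ\frac1{u_x}\,\p-\p\circ\frac{(\log u_x)_{xx}}{u_x}\Bigr),
\qquad G_2=A(xu_x)=\frac1{24}\,(\log u_x)_{xx},
$$
in agreement with \cite{DZ}.

The construction also gives the bound $m_k\le 3k/2$ of \cite{DLZ}. Say that a series of
operators $\sum_j\ve^jM_j$ has weight $\le w$ if each nonzero $M_j$ has order at most
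$\frac32j+w$. These bounds add under composition, and are preserved by adjoints and by
substitutions $u\mapsto u+O(\ve)$ in the coefficients. A commutator with $u$ lowers them by
one. Since (\ref{K}) has no terms linear in $\ve$, initially $K_1$ has weight $\le1$ and
$K_2-uK_1$ has weight $\le0$. Suppose this holds before the $k$-th step. By Lemma
\ref{div}, $D_g=A+\p\circ(g/u_x)$ has order at most $3k/2$, so $D_v=1-\ve^kD_g$ has weight
$\le0$. Then $D_vK_1D_v^*$ has weight $\le1$, and
$$
D_vK_2D_v^*-vD_vK_1D_v^*=D_v(K_2-uK_1)D_v^*+\bigl([D_v,u]+\ve^kgD_v\bigr)K_1D_v^*
$$
has weight $\le0$, so both bounds persist. By the chain rule, the linearizations of the
composite transformation and of its inverse (\ref{qM}) have weight $\le0$. This is the
stated bound on $m_k$.

Polynomiality of the deformation was used only in part (i) of Proposition \ref{main}. The
rest of the proof is unchanged if $\cR$ is replaced by the ring of finite sums of
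homogeneous smooth functions on the domain $u_x\ne0$. So the coefficients $A_{m,l;a}$ with
$m\ge2$ may be arbitrary such functions of degree $m+1-l$; compare the closing remarks of
\cite{LZ1}. Lemmas \ref{lie} and \ref{div}, on the other hand, rely on there being a single
component, and we do not claim a new proof of the multi-component theorem of \cite{DLZ}.

\end{document}
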